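\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfv}{\mathfrak{v}}
\newcommand{\A}{\mathbb{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Horizontal subconvexity via central directions]{Horizontal subconvexity for $\U_{n+1}\times \U_n$ via central directions}
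\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with an improved exponent, of the subconvex bound of Hu and Nelson for $\U_{n+1}\times\U_n$ at a varying finite place. Their transversality theorem is replaced by one quadratic congruence and the product formula.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Hu and Nelson \cite{HN} proved a subconvex bound for $L$-functions on $\U_{n+1}\times\U_n$ whose ramification is concentrated at a prime $\mfp$, uniformly in $\mfp$. Their main task is a local ``volume bound'', valid for every element of $\GL_{n+1}$ modulo a power of $\mfp$. They derive it from a transversality theorem over general rings.

The global argument needs such a bound only at elements that come from rational points of small height. We show that, with a suitable test function at infinity, the difficult cases never arise from such points. The remaining cases take a few lines. This leads to a short proof of the whole theorem, including its global part.

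\subsection{Branching coefficients}
Let $E/F$ be a CM extension of number fields and $\A$ the adele ring of $F$. Let $V$ be a totally positive-definite hermitian space over $E$ of dimension $n+1\geq 2$, and $W\subset V$ a hyperplane. Put $G=\U(V)$ and $H=\U(W)$, and write $Z$ for the center of $G$. The quotients $[G]=G(F)\backslash G(\A)$ and $[H]$ are compact, as is the archimedean group $G_\infty$. Fix a large enough finite set $S$ of places of $F$ (see \S\ref{sec:integral}).

Let $\pi\subset L^2([G])$ and $\sigma\subset L^2([H])$ be automorphic representations, unramified outside $S\cup\{\mfp\}$. Suppose that they are \emph{locally distinguished}, meaning that $\Hom_{H(F_\mfv)}(\pi_\mfv,\sigma_\mfv)\neq0$ for each place $\mfv$. Their branching coefficient $\mathcal L(\pi,\sigma)$ is the constant of proportionality in
\begin{equation}\label{eq:period}
\Bigl|\int_{[H]}v\,\bar u\Bigr|^2=\mathcal L(\pi,\sigma)\prod_{\mfv\in S\cup\{\mfp\}}\mathcal Q(v_\mfv,u_\mfv),
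\end{equation}
where $v=\otimes v_\mfv\in\pi$ and $u=\otimes u_\mfv\in\sigma$ are products of smooth unit vectors, spherical outside $S\cup\{\mfp\}$, and
\[
\mathcal Q(v_\mfv,u_\mfv):=\int_{H(F_\mfv)}\langle hv_\mfv,v_\mfv\rangle\langle u_\mfv,hu_\mfv\rangle\,dh.
\]
See \cite[\S3.7]{N}. For us these integrals converge by temperedness at $S$, and by compact support at $\mfp$. When $\pi$ and $\sigma$ are everywhere tempered, the Ichino--Ikeda formula \cite{BPCZ} expresses $\mathcal L(\pi,\sigma)$ as the partial central value $L(\pi_E\otimes\sigma_E^\vee,1/2)$, divided by adjoint $L$-values at $1$ and multiplied by a mild factor.

\subsection{Main result}\label{sec:main}
We first recall the local hypothesis of \cite[\S8.1]{HN}. Let $\mfo$ be the ring of integers of $F_\mfp$, let $\mfq$ be a positive power of $\mfp$, and put $R=\mfo/\mfq$. Choose a character $\psi$ of $\mfq/\mfq^2$ that is nontrivial on $\mfp^{-1}\mfq^2$. Each $\tau\in\Mat_m(R)$ defines a character
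\[
\chi_\tau(1+x):=\psi(\trace(x\tau))
\]
of the group $1+\mfq\Mat_m(\mfo)$. One calls $\tau$ \emph{cyclic} if $R^m$ is generated by one vector over $R[\tau]$.

\begin{definition}\label{def:stable-pair}
A pair of representations of $\GL_{n+1}(F_\mfp)$ and $\GL_n(F_\mfp)$ is \emph{stable at depth $\mfq^2$} if they contain eigenvectors with characters $\chi_{\tau'}$ and $\chi_{\tau''}$, respectively, for some cyclic matrices $\tau',\tau''$ whose characteristic polynomials generate the unit ideal of $R[X]$.
\end{definition}

The basic example is a pair of principal series induced from characters $\chi_i$ and $\chi_j'$ of conductor dividing $\mfq^2$, with every $\chi_i/\chi_j'$ of conductor exactly $\mfq^2$.

Fix $0\leq\vartheta<1/2$. Let $\mathcal F$ be a family of tuples $(\pi,\sigma,\mfp,\mfq)$ subject to the hypotheses of \cite[\S1.4]{HN}:
\begin{enumerate}[(a)]
\item The prime $\mfp\notin S$ splits in $E$, and $\mfq$ is a positive power of $\mfp$.
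\item The pair $(\pi,\sigma)$ is locally distinguished, and unramified outside $S\cup\{\mfp\}$.
\item The components in $S$ are tempered and of bounded depth. As in \cite[\S1.3]{N}, this means that the archimedean ones lie in a fixed finite set, and that the others have nonzero vectors invariant under fixed compact open subgroups.
\item At each split prime $\mfl\notin S\cup\{\mfp\}$, of norm $\ell$, the representation $\sigma_\mfl$ is \emph{$\vartheta$-tempered}: its Satake parameters have absolute values in $[\ell^{-\vartheta},\ell^{\vartheta}]$.
\item The pair $(\pi_\mfp,\sigma_\mfp)$ is stable at depth $\mfq^2$.
\end{enumerate}
Write $Q$ for the norm of $\mfq$, and $T:=Q^2$.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and
\begin{equation}\label{eq:range}
\delta_n<\frac{1-2\vartheta}{8n(n+1)(2n+3-2\vartheta)}.
\end{equation}
There is a constant $c=c(\mathcal F,\delta_n)$ such that every $(\pi,\sigma,\mfp,\mfq)\in\mathcal F$ satisfies
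\[
\mathcal L(\pi,\sigma)\leq c\,T^{2n(n+1)(1/4-\delta_n)}.
\]
\end{theorem}

\subsection{Related results}
With some $\delta_n>0$, this is \cite[Theorem 1.2]{HN}. The range stated there for $n\geq2$ is
\[
\delta_n<\frac{1-2\vartheta}{4n(n+1)(A+1-2\vartheta)},\qquad A=(2(n+1)^2-n)(n+1),
\]
while the case $n=1$ is referred to \cite{MV}. Since $A\geq7(n+1)>4n+5$, the range \eqref{eq:range} is larger. It has order $n^{-3}$ rather than $n^{-5}$.

The method originates with Marshall \cite{M} and Nelson \cite{N}, and builds on amplification \cite{DFI,IS} and on microlocalized test vectors \cite{NV}. Nelson treats an archimedean place. Marshall treats generic principal series at a fixed prime, obtaining $\delta_n<1/(4n(n+1)(2n^2+3n+3))$ for $\vartheta=0$. Yang \cite{Y} studies the archimedean aspect for $\GL_{n+1}\times\GL_n$, where a refined count of rational points gives a saving of order $n^{-3}$ in the tempered case. The sequel \cite{HN2} applies the local estimates of \cite{HN} to standard $L$-functions.

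\subsection{The approach of this paper}
As in the works above, we bound the period in \eqref{eq:period} by the geometric side of an amplified relative trace formula, which is a sum over $\gamma\in G(F)$. The test function at $\mfp$ is supported on a compact open subgroup $J$. For $\gamma\notin Z(F)H(F)$, one gains by averaging over a subgroup of $H(F_\mfp)$ that preserves $|u|$. The gain comes from a volume bound: for $g\in\gamma H(F_\mfp)$, few elements $y$ of the subgroup satisfy $gy\in H(F_\mfp)J$. This idea is Marshall's.

Nelson \cite{N} showed that the center of $H$ is a large enough subgroup when $g$ is near the identity. Hu and Nelson observe that one cannot afford to localize near the identity at a large prime, and that the center does not suffice for general $g$. They therefore use an $n$-dimensional centralizer, and analyze to second order the equations that arise.

We return to the center. Let $e$ span $W^\perp$, and consider the $H$-bi-invariant function
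\begin{equation}\label{eq:nu}
\nu(g):=\frac{\langle ge,e\rangle\langle g^{-1}e,e\rangle}{\langle e,e\rangle^2}.
\end{equation}
The argument has three steps.
\begin{enumerate}
\item If $g\diag(t,\dots,t,1)\in H(F_\mfp)J$, then $t$ satisfies a quadratic congruence modulo $\mfq$ with leading coefficient $\nu(g)(1-\nu(g))$. So the center suffices unless $\nu(g)$ is $\mfp$-adically close to $0$ or $1$.
\item For our $g$, the number $\nu(g)=\nu(\gamma)$ lies in $F$ and has small height. By the product formula, it cannot be very close to $0$ or $1$ without being equal to one of them.
\item Definiteness excludes $\nu(\gamma)=1$. We exclude $\nu(\gamma)=0$ by localizing near the identity \emph{at infinity}, which costs only a constant.
\end{enumerate}
Neither $n=1$ nor residue characteristic $2$ needs separate treatment. The better exponent has another source. We use the amplifier of Holowinsky--Ricotta--Royer \cite{HRR} and Ricotta \cite{R}, and bound the sum over $\gamma$ by its $L^1$-norm.

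\begin{remark}
Step (1) starts from the device, used in \cite[\S5.2]{HN}, of comparing the last row of $g$ with the last column of $g^{-1}$. A close relative of our leading coefficient appears in \cite[\S5.5]{HN}. Support conditions that remove singular orbits are customary in comparisons of relative trace formulas (see, e.g., \cite{Z}). What we add is that steps (2) and (3) make the rest of the transversality analysis unnecessary. We do not reprove the local theorems of \cite[\S\S5--6]{HN}, which cover more elements than our volume bound does.
\end{remark}

\subsection{Organization of this paper}
After fixing notation in \S\ref{sec:notation}, we work at $\mfp$ in \S\S\ref{sec:stability}--\ref{sec:local} and at the other places in \S\ref{sec:aux}. The global argument is in \S\ref{sec:final}. No result of \cite{HN} is used. Apart from standard facts, such as the Satake isomorphism and the Chebotarev density theorem, we quote only Lemma \ref{lem:S}. It concerns the fixed places in $S$, and is also an input to \cite{M,N,HN}.

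\section{Notation}\label{sec:notation}
Implied constants may depend on $G$, $H$, $S$, $\vartheta$ and $\mathcal F$, but not on the member of $\mathcal F$. For a function $f$ on a group, $f^*(g):=\overline{f(g^{-1})}$. Absolute values are normalized so that the product formula holds.

\subsection{Integral structures and measures}\label{sec:integral}
The set $S$ is large in the sense of \cite[\S3.6]{N}. We use the following features. It contains the archimedean places. For $\mfl\notin S$, a fixed integral model provides hyperspecial subgroups $K_\mfl\leq G(F_\mfl)$ and $K_\mfl\cap H(F_\mfl)\leq H(F_\mfl)$. If $\mfl\notin S$ splits and $w$ is a place of $E$ above it, then a basis of $W\otimes_EE_w$, followed by a multiple of $e$, gives identifications
\[
G(F_\mfl)=\GL_{n+1}(F_\mfl),\qquad H(F_\mfl)=\begin{pmatrix}\GL_n(F_\mfl)&0\\0&1\end{pmatrix},\qquad K_\mfl=\GL_{n+1}(\mfo_\mfl).
\]
We fix product Haar measures on $G(\A)$ and $H(\A)$ that give these hyperspecial subgroups volume one. The other customary normalizations change $\mathcal L(\pi,\sigma)$ by a bounded factor.

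\subsection{Split places}\label{sec:split}
When working at one split place outside $S$, we write $G,H,K$ for the local groups, $\mfo$ for the ring of integers and $\varpi$ for a uniformizer. We rescale $e$ to be the last standard column vector, and let $e^*$ be the last standard row vector. Thus $he=e$ and $e^*h=e^*$ for $h\in H$. The center of $H$ consists of the elements
\[
z_t:=\diag(t,\dots,t,1)=t+(1-t)ee^*.
\]
At $\mfp$, we put $K(\mfq):=1+\mfq\Mat_{n+1}(\mfo)$ and $K_H(\mfq):=H\cap K(\mfq)$.

\subsection{The invariant $\nu$}
The two factors in the numerator of \eqref{eq:nu} are conjugate, so $\nu$ is a regular function on $G$ defined over $F$. It is bi-invariant under $H$, the stabilizer of $e$. Since $\langle ge,e\rangle/\langle e,e\rangle$ is the coefficient of $e$ in $ge$ for the decomposition $V=W\oplus Ee$, at a split place we have
\begin{equation}\label{eq:nu-split}
\nu(g)=(e^*ge)(e^*g^{-1}e).
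\end{equation}
At a real place, $0\leq\nu\leq1$ by Cauchy--Schwarz. If $\gamma\in G(F)$ and $\nu(\gamma)=1$, then equality holds there, so $\gamma e=ze$ for some $z\in E$ of norm one. Hence
\begin{equation}\label{eq:nu-one}
\nu(\gamma)\neq1\quad\text{for all }\gamma\in G(F)-Z(F)H(F).
\end{equation}

\section{Stability}\label{sec:stability}
In \S\S\ref{sec:stability}--\ref{sec:local} we work at $\mfp$. Write $\tau_H$ for the upper-left $n\times n$ block of a matrix $\tau$ of size $n+1$. The following terminology is that of \cite{NV,HN}.

\begin{definition}
A matrix $\tau$ over $R$ or $\mfo$ is \emph{stable} if $e,\tau e,\dots,\tau^ne$ is a basis of the column vectors and $e^*,e^*\tau,\dots,e^*\tau^n$ is a basis of the row vectors.
\end{definition}

Stability says that two determinants are units, so every lift to $\mfo$ of a stable matrix over $R$ is stable. For stable $\tau$, the identities $x\tau^je=\tau^jxe$ and $e^*\tau^jx=e^*x\tau^j$ show that
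\begin{equation}\label{eq:determined}
\text{each $x\in R[\tau]$ is determined by $xe$, and also by $e^*x$.}
\end{equation}

\begin{lemma}\label{lem:tau}
Let $\tau'\in\Mat_{n+1}(R)$ and $\tau''\in\Mat_n(R)$ be cyclic, with characteristic polynomials $P$ and $P_H$ that generate the unit ideal. Then $\tau'$ is conjugate to a stable matrix $\tau$ such that $\tau_H$ is conjugate to $\tau''$.
\end{lemma}
\begin{proof}
Let $\tau$ be the matrix of multiplication by $X$ on $R[X]/(P)$ in the basis
\[
1,\ X,\ \dots,\ X^{n-1},\ P_H.
\]
Since $X\cdot X^{n-1}=(X^n-P_H)+P_H$, the block $\tau_H$ is the companion matrix of $P_H$. By Cayley--Hamilton, a cyclic matrix is conjugate to the companion matrix of its characteristic polynomial. This gives both conjugacy assertions.

The vector $e=P_H$ is a unit of $R[X]/(P)$, so the $\tau^je$ form a basis. The functional $e^*$ extracts the coefficient of $X^n$ from a polynomial of degree at most $n$. Thus $e^*\tau^i$ sends $X^j$ to $0$ if $i+j<n$ and to $1$ if $i+j=n$, so the $e^*\tau^i$ form a basis too.
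\end{proof}

For stable $\tau\in\Mat_{n+1}(\mfo)$, define the compact open subgroup
\[
J:=\mfo[\tau]^\times K(\mfq)\leq K.
\]

\begin{lemma}\label{lem:J}
We have $H\cap J=K_H(\mfq)$ and $\vol(J)\geq2^{-n-1}Q^{-n(n+1)}$.
\end{lemma}
\begin{proof}
By Cayley--Hamilton, an element of $\mfo[\tau]$ with unit determinant lies in $\mfo[\tau]^\times$. So the image of $J$ modulo $\mfq$ is $R[\tau]^\times$. By \eqref{eq:determined}, only the identity of this group fixes $e$, which gives the first claim. The ring $R[\tau]$ has $Q^{n+1}$ elements and at most $n+1$ maximal ideals, hence at least $2^{-n-1}Q^{n+1}$ units. The second claim follows because $[K:K(\mfq)]\leq Q^{(n+1)^2}$.
\end{proof}

\section{Volume bounds}\label{sec:volume}
Let $\tau$ and $J$ be as above. We give $\mfo^\times$ its probability Haar measure $dt$.

\begin{theorem}\label{thm:volume}
For $g\in G$ with $\nu(g)\neq0,1$, we have
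\[
\vol\{t\in\mfo^\times:gz_t\in HJ\}\leq4\,Q^{-1/2}\,|\nu(g)(1-\nu(g))|^{-1/2}.
\]
\end{theorem}
\begin{proof}
We may assume that the set is nonempty. Both sides are unchanged if we replace $g$ by $hgz_s$ with $h\in H$ and $s\in\mfo^\times$, so we may assume that $g\in J$. Put $\alpha=e^*ge$ and $\beta=e^*g^{-1}e$. These lie in $\mfo$, and $\nu(g)=\alpha\beta$ by \eqref{eq:nu-split}.

Suppose that $gz_t=hb$ with $h\in H$ and $b\in J$. Then
\begin{align*}
e^*b&=e^*gz_t=e^*\bigl(t(g-\alpha)+\alpha\bigr),\\
tb^{-1}e&=tz_t^{-1}g^{-1}e=\bigl(t\beta+g^{-1}-\beta\bigr)e.
\end{align*}
Modulo $\mfq$, the matrices $b^{\pm1}$ and $g^{\pm1}$ lie in $R[\tau]$. By \eqref{eq:determined}, we may cancel $e^*$ from the first identity and $e$ from the second, modulo $\mfq$. Multiplying the results eliminates $b$:
\[
\bigl(t(g-\alpha)+\alpha\bigr)\bigl(t\beta+g^{-1}-\beta\bigr)-t\equiv0\pmod{\mfq}.
\]
The coefficient of $t^2$ is $\beta(g-\alpha)$. Apply the linear form $x\mapsto\alpha\,e^*xg^{-1}e$. We obtain $|p(t)|\leq Q^{-1}$, where $p\in\mfo[X]$ is a quadratic polynomial depending only on $g$, with leading coefficient $\alpha\beta(1-\alpha\beta)$.

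Factor $p$ over an algebraic closure. Then $t$ lies within distance
\[
r:=Q^{-1/2}|\alpha\beta(1-\alpha\beta)|^{-1/2}
\]
of one of the two roots. By the ultrametric inequality, the points of $\mfo$ within $r$ of a given root form a set of diameter at most $r$, and so make up a proportion at most $r$ of $\mfo$. Since $\mfo^\times$ makes up at least half of $\mfo$, the required volume is at most $4r$.
\end{proof}

\begin{remark}
The examples in \cite[\S5.1, \S5.5]{HN} for which the center gives no saving, with $n+1=2$ and $n+1=6$, both have $\alpha=0$.
\end{remark}

\section{Main local result}\label{sec:local}

\subsection{Statement of result}
\begin{theorem}\label{thm:local}
Let $(\pi,\sigma)$ be a pair of irreducible unitary representations of $G$ and $H$ that is stable at depth $\mfq^2$. There are smooth unit vectors $v\in\pi$ and $u\in\sigma$, a number $\kappa>0$, and a function $\omega=\omega*\omega^*\in C_c^\infty(K)$ with $\pi(\omega)v=v$, such that the following hold.
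\begin{enumerate}[(i)]
\item The integrand defining $\mathcal Q(v,u)$ has compact support, and $\mathcal Q(v,u)\gg\kappa\,Q^{-n(n+1)}$.
\item For all $g\in G$, we have $\int_H|\omega(hg)|\,dh\leq\kappa$.
\item For all $g\in G$ with $\nu(g)\neq0,1$, we have
\[
\int_{\mfo^\times}\int_H|\omega(hgz_t)|\,dh\,dt\leq\frac{4\kappa}{Q^{1/2}|\nu(g)(1-\nu(g))|^{1/2}}\int_H1_K(hg)\,dh.
\]
\end{enumerate}
\end{theorem}

\subsection{Construction of test vectors}
We use the same $v$ and $\omega$ as \cite{HN}. Apply Lemma \ref{lem:tau} to the matrices of Definition \ref{def:stable-pair}, and lift the result to a stable $\tau\in\Mat_{n+1}(\mfo)$. Translating an eigenvector by an element of the maximal compact subgroup conjugates its parameter. So $\sigma$ contains a unit vector $u$ on which $K_H(\mfq)$ acts by $\chi_{\tau_H}$, and the $\chi_\tau$-eigenspace of $K(\mfq)$ in $\pi$ is nonzero.

That eigenspace is finite-dimensional, by admissibility, and is preserved by the commutative group $\mfo[\tau]^\times$. It therefore contains a unit vector $v$ on which $J$ acts by a character $\chi$. Put
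\[
\omega:=\vol(J)^{-1}\chi^{-1}1_J,\qquad\kappa:=\vol(K_H(\mfq))/\vol(J).
\]
Then $\omega=\omega*\omega^*$ and $\pi(\omega)v=v$.

\begin{lemma}\label{lem:support}
If $h\in H$ and $\langle hv,v\rangle\neq0$, then $h\in K_H(\mfq)$.
\end{lemma}
\begin{proof}
We begin with Howe's intertwining argument \cite{Howe}, as in \cite[\S2]{M}. The lattices $\Lambda=\Mat_{n+1}(\mfo)$ and $\Lambda'=h\Lambda h^{-1}$ are self-dual for the trace pairing, so the dual of $\Lambda\cap\Lambda'$ is $\Lambda+\Lambda'$. For $x\in\mfq(\Lambda\cap\Lambda')$, the element $1+x$ acts on $v$ by $\psi(\trace(x\tau))$ and on $hv$ by $\psi(\trace(xh\tau h^{-1}))$. These scalars agree, since the vectors are not orthogonal. The numbers $\trace(x(\tau-h\tau h^{-1}))$ thus form an ideal on which $\psi$ is trivial, and so lie in $\mfq^2$. By duality,
\[
\tau-h\tau h^{-1}\in\mfq\Lambda+\mfq\Lambda'.
\]
In other words, $h\tau_1h^{-1}=\tau_2$ for some $\tau_1,\tau_2\in\tau+\mfq\Lambda$.

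Since $he=e$, it follows that $h\tau_1^je=\tau_2^je$ for $0\leq j\leq n$. By stability, $h$ carries one basis of $\mfo^{n+1}$ to another that is congruent to it modulo $\mfq$. Hence $h\in K(\mfq)$.
\end{proof}

\subsection{The proof}
On $K_H(\mfq)$ the characters $\chi_\tau$ and $\chi_{\tau_H}$ coincide. Lemma \ref{lem:support} therefore gives
\[
\mathcal Q(v,u)=\vol(K_H(\mfq))=\kappa\vol(J),
\]
and (i) follows from Lemma \ref{lem:J}. The set of $h\in H$ with $hg\in J$ is empty or a coset of $H\cap J=K_H(\mfq)$, and similarly with $K$ in place of $J$. Hence
\[
\int_H|\omega(hg)|\,dh=\kappa\,1_{HJ}(g),\qquad\int_H1_K(hg)\,dh=1_{HK}(g).
\]
This gives (ii). It also shows that the left side of (iii) is $\kappa$ times the volume in Theorem \ref{thm:volume}. That volume vanishes unless $g\in HK$, so (iii) follows.\qed

\section{The auxiliary places}\label{sec:aux}
Let $(\pi,\sigma,\mfp,\mfq)\in\mathcal F$.

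\subsection{Finite places in $S$}
We quote the following from \cite[\S5, Lemmas 5.1 and 5.2]{N}.

\begin{lemma}[Nelson]\label{lem:S}
Fix a finite place $\mfv$ and compact open subgroups of $G(F_\mfv)$ and $H(F_\mfv)$. There are a compact open subgroup $U_\mfv\leq G(F_\mfv)$ and a constant $c>0$ with the following property. Let $(\pi_\mfv,\sigma_\mfv)$ be a distinguished pair of irreducible tempered representations having nonzero invariants under the fixed subgroups. Then there are smooth unit vectors $v_\mfv\in\pi_\mfv^{U_\mfv}$ and $u_\mfv\in\sigma_\mfv$ with $\mathcal Q(v_\mfv,u_\mfv)\geq c$.
\end{lemma}

We apply this at each finite $\mfv\in S$. For $\mfv\notin S$, including $\mfv=\mfp$, put $U_\mfv:=K_\mfv$. The compact open subgroup
\[
U:=G_\infty\times\prod_{\mfv<\infty}U_\mfv\leq G(\A)
\]
does not depend on the member of $\mathcal F$.

\subsection{Archimedean places}
Since $\nu(1)=1$, we may fix an open neighborhood $\Omega$ of the identity in $G_\infty$ such that $\nu$ does not vanish on $\Omega\Omega^{-1}$.

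\begin{lemma}\label{lem:arch}
There are unit vectors $v_\infty\in\pi_\infty$ and $u_\infty\in\sigma_\infty$ and a function $\phi_\infty\in C_c(\Omega)$ with
\[
\mathcal Q(v_\infty,u_\infty)\gg1,\qquad\pi_\infty(\phi_\infty)v_\infty=v_\infty,\qquad\|\phi_\infty\|_{L^\infty}\ll1.
\]
\end{lemma}
\begin{proof}
The groups are compact, so the representations are finite-dimensional. By distinction, $\sigma_\infty$ embeds isometrically in $\pi_\infty$. Let $u_\infty$ be any unit vector and $v_\infty$ its image. Then $\mathcal Q(v_\infty,u_\infty)=\int|\langle hu_\infty,u_\infty\rangle|^2\,dh>0$. The vectors $\pi_\infty(\phi)v_\infty$ with $\phi\in C_c(\Omega)$ form a linear subspace whose closure contains $v_\infty$. Being finite-dimensional, that subspace contains $v_\infty$. The bounds are uniform because only finitely many pairs $(\pi_\infty,\sigma_\infty)$ occur.
\end{proof}

\subsection{The amplifier}
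We now work at a split prime $\mfl\notin S\cup\{\mfp\}$, of norm $\ell$, with the notation of \S\ref{sec:split}. Let $v_\mfl\in\pi_\mfl$ and $u_\mfl\in\sigma_\mfl$ be spherical unit vectors. Define a seminorm on the spherical Hecke algebra of $G$ by
\[
D(f):=\sum_{k\in\mathbb Z}\Bigl|\int_Hf(\varpi^kh)\langle hu_\mfl,u_\mfl\rangle\,dh\Bigr|.
\]

\begin{lemma}\label{lem:amp}
There is an element $\eta=\eta_\mfl$ of this algebra with $\pi_\mfl(\eta)v_\mfl=v_\mfl$ such that
\begin{enumerate}[(i)]
\item $g$ and $g^{-1}$ have entries in $\varpi^{-1}\mfo$ whenever $\eta(g)\neq0$;
\item $\|\eta\|_{L^1}\ll\ell^n$;
\item $D(\eta)$ and $D(\eta^*)$ are $\ll\ell^{-1/2+\vartheta}$, and $D(\eta*\eta^*)\ll1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda\in\mathbb Z^m$, put $|\lambda|=\sum_i|\lambda_i|$ and $\rho(\lambda)=\frac12\sum_{i<j}|\lambda_i-\lambda_j|$. Let $a_\lambda$ be $\ell^{-\rho(\lambda)}$ times the characteristic function of the $\GL_m(\mfo)$-double coset of $\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_m})$. Thus $a_\lambda^*=a_{-\lambda}$.

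For $\lambda$ in decreasing order, the Satake transform of $a_\lambda$ is the Hall--Littlewood polynomial $P_\lambda(x;s)$ at $s=1/\ell$. These polynomials form a basis of the symmetric Laurent polynomials over $\mathbb Z[s]$, and the exponents occurring in $P_\lambda$ lie in the convex hull of the permutations of $\lambda$ \cite[III.2, V.3]{Mac}. For fixed $\lambda$, this has the following consequences, uniformly in $\mfl$.
\begin{itemize}
\item The norm $\|a_\lambda\|_{L^1}$, which is the eigenvalue on the trivial representation, is $\ll\ell^{\rho(\lambda)}$.
\item The eigenvalue of $a_\lambda$ on a $\vartheta$-tempered representation is $\ll\ell^{\vartheta|\lambda|}$.
\item The product $a_\lambda*a_\lambda^*$ is a linear combination, with bounded coefficients, of the $a_\mu$ with $\mu$ in a fixed finite set.
\end{itemize}

Take $m=n+1$, $\lambda'=(1,0,\dots,0)$ and $\lambda''=(1,0,\dots,0,-1)$, so that $\rho(\lambda')=n/2$ and $\rho(\lambda'')=n$. As in \cite{HRR,R}, we use the identity
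\[
a_{\lambda'}*a_{\lambda'}^*=a_{\lambda''}+(1+\ell^{-1}+\dots+\ell^{-n})\,1_K.
\]
To check it, count the common sublattices of index $\ell$ in two lattices. There are $1+\ell+\dots+\ell^n$ if the lattices are equal, one if they are in relative position $\lambda''$, and none otherwise. Since $\pi_\mfl$ is unitary, the eigenvalues $x',x''$ of $a_{\lambda'},a_{\lambda''}$ on $v_\mfl$ satisfy $|x'|^2-x''\geq1$. One of them thus has absolute value at least $1/2$. Let $\eta$ be the corresponding quotient $a_{\lambda'}/x'$ or $a_{\lambda''}/x''$. It fixes $v_\mfl$ and satisfies (i) and (ii).

For (iii), we restrict to $H$, as in \cite{M,N}. Fix $\lambda\in\mathbb Z^{n+1}$. The function $h\mapsto a_\lambda(\varpi^kh)$ on $H$ vanishes unless $k$ is an entry of $\lambda$. In that case, define $\mu\in\mathbb Z^n$ by deleting one such entry and subtracting $k$ from the others. Since $\rho(\lambda)=\rho(\mu)+|\mu|/2$, the function equals $\ell^{-|\mu|/2}a_\mu$. Its eigenvalue on $u_\mfl$ is $\ll\ell^{-(1/2-\vartheta)|\mu|}$. Hence $D(a_\lambda)\ll1$. If the entries of $\lambda$ are not all equal, then $\mu\neq0$, and so $D(a_\lambda)\ll\ell^{-1/2+\vartheta}$. Together with the expansion of $a_\lambda*a_\lambda^*$, this gives (iii).
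\end{proof}

\section{Completion of the proof}\label{sec:final}
We return to global notation.

\subsection{Setup for the proof}
Let $v\in\pi$ and $u\in\sigma$ be the unit vectors whose components are given by Theorem \ref{thm:local} and Lemmas \ref{lem:S} and \ref{lem:arch} in $S\cup\{\mfp\}$, and are spherical elsewhere. By \eqref{eq:period},
\begin{equation}\label{eq:lower}
\mathcal L(\pi,\sigma)\ll\kappa^{-1}Q^{n(n+1)}\Bigl|\int_{[H]}v\,\bar u\Bigr|^2.
\end{equation}

Let $\mathcal P$ be the set of split primes outside $S\cup\{\mfp\}$ with norm in $[L,2L]$. By the Chebotarev density theorem, there is a constant $L_0$ such that $|\mathcal P|\gg L/\log L$ for $L\geq L_0$. For $\mfl\in\mathcal P$, define a function on $G(\A)$ by
\[
\phi^\mfl:=\phi_\infty\otimes\omega\otimes\eta_\mfl\otimes\bigotimes_{\mfv<\infty,\ \mfv\neq\mfp,\mfl}\vol(U_\mfv)^{-1}1_{U_\mfv}.
\]
Each $\phi^\mfl$ fixes $v$, hence so does their average $\phi$. Therefore
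\[
\int_{[H]}v\,\bar u=\int_{[G]}v(g)\int_{[H]}\bar u(x)\sum_{\gamma\in G(F)}\phi(x^{-1}\gamma g)\,dx\,dg.
\]
Applying Cauchy--Schwarz in $g$ and unfolding, we obtain
\begin{equation}\label{eq:CS}
\Bigl|\int_{[H]}v\,\bar u\Bigr|^2\leq\frac1{|\mathcal P|^2}\sum_{\mfl,\mfl'\in\mathcal P}I\bigl(\phi^\mfl*(\phi^{\mfl'})^*\bigr),
\end{equation}
where
\[
I(f):=\int_{[H]}\int_{[H]}\bar u(x)u(y)\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)\,dx\,dy.
\]
Write $I(f)=I_0(f)+I_1(f)$, where $I_0$ is the contribution of $Z(F)H(F)$ and $I_1$ is that of its complement $\Gamma\subset G(F)$.

\begin{proposition}\label{prop:geom}
For $f=\phi^\mfl*(\phi^{\mfl'})^*$ with $\mfl,\mfl'\in\mathcal P$, we have
\[
I_0(f)\ll\begin{cases}\kappa L^{-1+2\vartheta}&\text{if }\mfl\neq\mfl',\\ \kappa&\text{if }\mfl=\mfl',\end{cases}
\qquad\qquad I_1(f)\ll\kappa L^{2n+2}Q^{-1/2}.
\]
\end{proposition}

We prove this in the next two subsections. The function $f$ is factorizable. Its archimedean factor is $\ll1$ and supported in $\Omega\Omega^{-1}$, and $f_\mfp=\omega$. If $\mfl\neq\mfl'$, then $f_\mfl=\eta_\mfl$ and $f_{\mfl'}=\eta_{\mfl'}^*$. If $\mfl=\mfl'$, then $f_\mfl=\eta_\mfl*\eta_\mfl^*$. The remaining factors are $\vol(U_\mfv)^{-1}1_{U_\mfv}$.

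\subsection{The diagonal}
The group $Z(F)$ consists of the elements of $E$ of norm one, and meets $H(F)$ trivially. Unfolding gives
\[
I_0(f)=\sum_{z\in Z(F)}\int_{H(\A)}f(zh)\langle hu,u\rangle\,dh.
\]
Each integral is a product of local integrals. Those in $S$ contribute $\ll1$. The one at $\mfp$ has absolute value at most $\kappa$, by Theorem \ref{thm:local}(ii). Those outside $S\cup\{\mfp,\mfl,\mfl'\}$ have absolute value at most $1$.

At a finite place $\mfv\neq\mfl,\mfl'$, the local integral vanishes unless some $zh$ lies in the compact group $U_\mfv$. Since $zhe=ze$, this forces $z$ to be a unit above $\mfv$. Moreover, $z$ has absolute value one at every archimedean place, and opposite valuations at the two places above a split prime. By Kronecker's theorem, a contributing $z$ is determined, up to a root of unity in $E$, by its valuations as a scalar in $\GL_{n+1}(F_\mfl)$ and $\GL_{n+1}(F_{\mfl'})$. Hence
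\[
I_0(f)\ll\kappa\prod_{\mfv\in\{\mfl,\mfl'\}}D(f_\mfv),
\]
and Lemma \ref{lem:amp}(iii) gives the first estimate.

\subsection{The off-diagonal}
We use $2|u(x)u(y)|\leq|u(x)|^2+|u(y)|^2$. The substitution $(x,y,\gamma)\mapsto(y,x,\gamma^{-1})$ exchanges the two resulting terms, along with $\mfl$ and $\mfl'$. So it suffices to bound $\int_{[H]}|u(y)|^2B(y)\,dy$, where
\[
B(y):=\int_{[H]}\sum_{\gamma\in\Gamma}|f(x^{-1}\gamma y)|\,dx=\sum_{\gamma\in H(F)\backslash\Gamma}\int_{H(\A)}|f(h\gamma y)|\,dh.
\]
The central character of $\sigma$ is unitary, so the probability measure $|u(y)|^2\,dy$ is invariant under $y\mapsto yz_t$ for $t\in\mfo_\mfp^\times$. It is therefore enough to show, uniformly in $y\in H(\A)$, that
\begin{equation}\label{eq:goal}
\int_{\mfo_\mfp^\times}B(yz_t)\,dt\ll\kappa L^{2n+2}Q^{-1/2}.
\end{equation}

Suppose that $\gamma\in\Gamma$ contributes to the left side. By bi-invariance, $\nu(\gamma)=\nu(g)$ for some $g\in G(\A)$ with $f(g)\neq0$. Then $\nu(\gamma)\neq0$ by the choice of $\Omega$, and $\nu(\gamma)\neq1$ by \eqref{eq:nu-one}. Away from $\mfl$ and $\mfl'$, the element $g$ lies in the fixed compact group $U$, on which $\nu$ is bounded at every place and integral at almost every place. The places $\mfl$ and $\mfl'$ are controlled by \eqref{eq:nu-split} and Lemma \ref{lem:amp}(i). If they are distinct, then $|\nu(g)|\leq(2L)^2$ at each, and if they coincide, then $|\nu(g)|\leq(2L)^4$ there. Altogether,
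\[
\prod_\mfv\max(1,|\nu(\gamma)|_\mfv)\ll L^4.
\]
By the product formula, both $|\nu(\gamma)|_\mfp$ and $|1-\nu(\gamma)|_\mfp$ are $\gg L^{-4}$. One of them is at least $1$, so
\[
|\nu(\gamma)(1-\nu(\gamma))|_\mfp\gg L^{-4}.
\]

Let $\Phi$ be obtained from $|f|$ by replacing the archimedean factor with the constant $1$ and the factor at $\mfp$ with $1_{K_\mfp}$. Apply Theorem \ref{thm:local}(iii) to $\gamma y_\mfp$ for each contributing $\gamma$, and then extend the sum by positivity. The left side of \eqref{eq:goal} is
\[
\ll\frac{\kappa L^2}{Q^{1/2}}\sum_{\gamma\in H(F)\backslash G(F)}\int_{H(\A)}\Phi(h\gamma y)\,dh=\frac{\kappa L^2}{Q^{1/2}}\int_{[H]}\sum_{\gamma\in G(F)}\Phi(x^{-1}\gamma y)\,dx.
\]
For each $x$, the function $g\mapsto\sum_\gamma\Phi(x^{-1}\gamma g)$ on $[G]$ is nonnegative and right $U$-invariant. Its integral is $\|\Phi\|_{L^1}$, which is $\ll L^{2n}$ by Lemma \ref{lem:amp}(ii). The fixed group $U$ has finitely many orbits on $[G]$, each of positive measure, so the function is $\ll L^{2n}$ everywhere. This proves \eqref{eq:goal}, and with it Proposition \ref{prop:geom}.\qed

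\subsection{Proof of Theorem \ref{thm:main}}
Combining \eqref{eq:lower}, \eqref{eq:CS} and Proposition \ref{prop:geom}, and recalling that $T=Q^2$, we find that
\[
\frac{\mathcal L(\pi,\sigma)}{T^{n(n+1)/2}}\ll\frac{\log L}{L}+L^{-1+2\vartheta}+L^{2n+2}T^{-1/4}.
\]
The choice $L=L_0T^{1/(4(2n+3-2\vartheta))}$ gives
\[
\mathcal L(\pi,\sigma)\ll T^{n(n+1)/2-\delta}\log T,\qquad\delta:=\frac{1-2\vartheta}{4(2n+3-2\vartheta)}.
\]
Condition \eqref{eq:range} says that $2n(n+1)\delta_n<\delta$, so the theorem follows.\qed

\end{document}
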